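\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SAT}{\textnormal{\textsf{SAT}}}
\newcommand{\Adj}{\textnormal{\textsf{Adj}}}
\newcommand{\key}{\textnormal{\textsf{key}}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{con}[theorem]{Conjecture}

\title{A Short Proof of the Lower Bound for\\ Approximating Multidimensional Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
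\maketitle

\begin{abstract}
The $d$-dimensional knapsack problem asks for a most profitable set of items that respects $d$ budgets. It can be approximated within a factor of $1-\eps$ in time $n^{O(d/\eps)}$. Doron-Arad, Kulik and Manurangsi proved that, under Gap-ETH, the exponent must be $\Omega\big(\frac{d}{\eps\log^2(d/\eps)}\big)$ whenever $\eps=O(1/\log d)$. Their proof passes through sparse 2-CSP and relies on a theorem about embedding graphs in expanders.

We give a self-contained proof by a single reduction from 3-SAT, in which radix sort takes the place of the embedding theorem. The shorter argument also gives sharper bounds. Informally, Gap-ETH excludes a $(1-\eps)$-approximation with either of the following running times.
\begin{itemize}
\item $n^{o\left(\frac{d}{\eps\log^2 d}\right)}$, for every $\eps=O(1/\log d)$.
\item $n^{o(d/\eps)}$, for every $\eps\le d^{-\alpha}$, where $\alpha>0$ is any constant.
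\end{itemize}
\end{abstract}

\section{Introduction}

Multidimensional knapsack is the version of the knapsack problem in which an item consumes several resources at once, and each resource has its own budget.

\begin{mdframed}
\begin{definition}[$d$-Dimensional Knapsack]\leavevmode
\begin{itemize}
\item {\bf Input:} A tuple $\cI=(I,p,c,B)$, with items $I$, profits $p:I\to\N$, costs $c:I\to\N^d$, and budgets $B\in\N^d$.
\item {\bf Solution:} A set $S\subseteq I$ with $\sum_{i\in S}c_j(i)\le B_j$ in every dimension $j$.
\item {\bf Objective:} Maximize $p(S)=\sum_{i\in S}p(i)$.
\end{itemize}
\end{definition}
\end{mdframed}

Throughout, $n$ is the encoding size of the instance. The early lower bounds on approximation schemes concern $d=2$. Under standard assumptions, they exclude a fully polynomial scheme~\cite{KS81,MC84}, a scheme with running time $f(1/\eps)\cdot n^{O(1)}$~\cite{KS10}, and one with running time $n^{o(1/\eps)}$~\cite{JLL16}. As for algorithms, a $(1-\eps)$-approximation in time $n^{O(d/\eps)}$ goes back to~\cite{CHW76,FC84}. The exponent was lowered to $\ceil{d/\eps}-d$ in~\cite{CKPP00}, and recently to $\frac{d-1}{2\eps}+O(d)$ in~\cite{BKW26}.

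Doron-Arad, Kulik and Manurangsi~\cite[Theorem~1.2]{DKM24} showed that, under Gap-ETH, the product of $d$ and $1/\eps$ in the exponent is necessary up to a factor of $\log^2(d/\eps)$. Their proof has three stages. It starts from the expander embedding theorem of~\cite{KMPS24}, which streamlines work of Marx~\cite{Mar10}. From this it derives a gap lower bound for a variant of 2-CSP on cubic graphs. Finally, it reduces that problem to knapsack. The conference version~\cite{DKM26} weakens the hypothesis to ETH, with a polylogarithmic loss in the exponent, by starting from the much deeper 2-CSP theorem of Bafna, Karthik and Minzer~\cite{BKM25}. In both versions, much of the difficulty lies in an imported result. This suggests the following question.
\begin{center}
{\em Can the trade-off between $d$ and $\eps$ be derived from 3-SAT in one elementary step?}
\end{center}

\subsection{Our Results}

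We give such a derivation. It proves the main theorem of~\cite{DKM24} in a stronger form.

\begin{theorem}\label{thm:main}
Under \textnormal{Gap-ETH} there are constants $\zeta,\chi\in(0,1)$ with the following property. If $d\ge2$ is an integer and $0<\eps<\frac{\chi}{\log d}$, then $d$-dimensional knapsack has no $(1-\eps)$-approximation algorithm with running time $O\Big(n^{\frac{d}{\eps}\cdot\frac{\zeta}{(\log d)^2}}\Big)$.
\end{theorem}

Theorem~1.2 of~\cite{DKM24} is the same statement for all sufficiently large $d$, with $(\log(d/\eps))^2$ in place of $(\log d)^2$. It follows at once, since $\log d\le\log(d/\eps)$.

\paragraph{A Tight Bound for Small $\eps$.}
The authors of~\cite{DKM24} ask whether the logarithmic factors can be removed. A different choice of parameters in our reduction removes them when $\eps$ is polynomially small in $d$.

\begin{theorem}\label{thm:tight}
Under \textnormal{Gap-ETH}, for every $\alpha>0$ there are $\zeta_\alpha,d_\alpha>0$ with the following property. If $d\ge d_\alpha$ is an integer and $0<\eps\le d^{-\alpha}$, then $d$-dimensional knapsack has no $(1-\eps)$-approximation algorithm with running time $O\big(n^{\zeta_\alpha\cdot d/\eps}\big)$.
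\end{theorem}

\paragraph{The Hypothesis.}
Two recent claimed refutations of ETH are reported in~\cite[Section~1]{BKW26}. Gap-ETH implies ETH, so a refutation would make every statement conditioned on Gap-ETH vacuously true, including those of~\cite{DKM24} and the two above. We have not checked these claims and do not use them. Our reduction (Lemma~\ref{lem:red}) is unconditional.

\subsection{Technical Contribution}

As usual in this area, an item is a truth assignment to a small block of variable occurrences. If the occurrences are grouped by variable, the items can enforce that all occurrences of a variable agree. If they are grouped by clause, the items can enforce the clauses. The difficulty is to carry the values from the first grouping to the second using few dimensions, each of which involves few blocks.

We do this by sorting the occurrences with radix sort in base $q$, and cutting the list after each pass into blocks of equal length. A pass splits any interval of the list into at most $q$ intervals. Hence a \emph{window} of $q$ consecutive blocks meets at most $3q$ blocks of the next list (Lemma~\ref{lem:window}). This observation replaces the whole embedding theorem. There is no host graph to construct and no path to find. There is also no congestion to bound, because all blocks have the same size by definition.

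Each window receives two dimensions, which check that its values survive the pass. A solution that evades a check loses a unit of profit, and can corrupt only the occurrences in that window. We choose the digits of the costs so that one equation both compares two values and forces a unique item in each of the two blocks. No intermediate constraint satisfaction problem is needed.

Several ingredients come from earlier work. Writing many equations in the digits of one number is classical~\cite{Kar72}, and testing an equation with two complementary dimensions comes from the lower bounds for $d=2$~\cite{KS81,MC84,KS10}. From~\cite[Section~4]{DKM24} we take the idea of using many such pairs of dimensions, with the profit of an item counting the checks in which it participates. Sorting occurrences to bring variables and clauses together is also a known device. It appears in a reduction to permutation pattern matching~\cite{JOP21}, and binary radix sort is used for this purpose in~\cite[Section~7.2]{BE26}. Curticapean, D\"oring, Neuen and Wang~\cite{CDNW24} had already removed expanders from Marx's exact lower bound, by routing matchings through blowups of Bene\v{s} networks. Substituting their argument into~\cite{DKM24} would simplify the first of the three stages and leave the other two in place. Lastly, Theorem~\ref{thm:tight} parallels a result of Alon and Marx~\cite{AM11}, in which patterns of polynomial degree avoid the logarithmic loss for subgraph problems.

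\paragraph{Organization:}
Section~\ref{sec:prelim} fixes notation and states the hypothesis. Section~\ref{sec:red} contains the reduction. Section~\ref{sec:proofs} chooses its parameters and proves both theorems. Section~\ref{sec:discussion} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic definitions}
We write $\N=\{0,1,2,\dots\}$ and $[t]=\{1,\dots,t\}$. Logarithms are in base~$2$. For a numerical function $f$ and a finite set $S$, let $f(S)=\sum_{i\in S}f(i)$. An \emph{interval} of a list is a set of consecutive entries. A knapsack instance with fewer than $d$ dimensions is regarded as $d$-dimensional by padding its costs and budgets with zeros.

\paragraph{3-SAT and Gap-ETH}
In a 3-SAT$(D)$ formula $\phi$, each clause has three literals and each variable appears in at most $D$ clauses. We allow repetitions within a clause, so a variable has at most $3D$ occurrences. Let $\nu$ be the number of variables, $m$ the number of clauses, and $\SAT(\phi)$ the largest number of clauses that can be satisfied simultaneously. We discard variables that do not occur, so $\nu\le3m$. We use the same form of Gap-ETH~\cite{Din16,MR16} as~\cite{DKM24}.

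\begin{con}[Gap-ETH]\label{con:gap}
For some positive integer $D$ and some $\delta,\gamma\in(0,1)$, no algorithm with running time $O(2^{\delta\nu})$ can tell \textnormal{3-SAT}$(D)$ formulas with $\SAT(\phi)=m$ from those with $\SAT(\phi)<(1-\gamma)m$.
\end{con}

\section{A Reduction from 3-SAT to $d$-Dimensional Knapsack}\label{sec:red}

The reduction has three parameters: the radix $q$, the number $L$ of passes, and the number $g$ of windows in each pass. Constants hidden by the $O$-notation in this section may depend on them and on $D$.

\begin{lemma}[Sorting Reduction]\label{lem:red}
Fix integers $D,g,L\ge1$ and $q\ge2$ with $g\le q^{L-1}$, and let $k=gq$. There is a deterministic algorithm that maps a \textnormal{3-SAT}$(D)$ formula $\phi$ with $\nu\ge k$ variables to a knapsack instance $\cI(\phi)$ and an integer $P$ with the following properties.
\begin{enumerate}
\item $\cI(\phi)$ has $2gL$ dimensions.
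\item The running time and the encoding size of $\cI(\phi)$ are at most $2^{3D\nu/k}\cdot\nu^{O(1)}$.
\item {\bf (Completeness)} If $\SAT(\phi)=m$, then $\cI(\phi)$ has a solution of profit $P$.
\item {\bf (Soundness)} For every $\eps>0$, if $\cI(\phi)$ has a solution of profit at least $(1-\eps)P$, then $\SAT(\phi)\ge(1-72DqL\eps)\cdot m$.
\end{enumerate}
\end{lemma}

We first describe the sort, and then the instance built from it.

\paragraph{Slots and keys.}
Let $s=3D\ceil{\nu/k}$ and $N=ks$. Since $k\le\nu\le 3m$,
\begin{equation}\label{eq:N}
3D\nu\le N\le6D\nu\le18Dm.
\end{equation}
The numbers $0,\dots,N-1$ are called \emph{slots}. The first variable \emph{owns} the first $3D$ slots, the second variable owns the next $3D$, and so on; any remaining slots have no owner. Place the occurrences of each variable in distinct slots that it owns. Every clause now has three slots, and different clauses have disjoint slots.

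List the slots clause by clause, followed by the unused slots, and cut this list into $k$ intervals of length $s$. Let $\key(u)\in\{0,\dots,k-1\}$ be the index of the interval containing slot $u$. As $3$ divides $s$, the three slots of a clause have the same key.

\paragraph{Layers, blocks and windows.}
For $t=0,\dots,L$, \emph{layer} $t$ is the list of all slots $u$ sorted by $\key(u)\bmod q^t$, with ties broken by $u$. Cut each layer into $k$ intervals of length $s$, called \emph{blocks}. The first and last layers have the following properties.
\begin{itemize}
\item The slots owned by a variable lie in one block of layer $0$. Indeed, layer $0$ is in the natural order, and $3D$ divides $s$.
\item The slots of a clause lie in one block of layer $L$. Indeed, $k\le q^L$, so layer $L$ is sorted by key, and each key is shared by exactly $s$ slots.
\end{itemize}
For $t\in[L]$, cut layer $t-1$ into $g$ intervals of length $qs$, called the \emph{windows of pass $t$}. Blocks of different layers, and windows of different passes, are considered distinct even if they contain the same slots. For a window $W$ of pass $t$, let $\Adj(W)$ be the set of blocks of layers $t-1$ and $t$ that intersect $W$.

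\begin{lemma}\label{lem:window}
Every window $W$ satisfies $|\Adj(W)|\le4q$.
\end{lemma}

\begin{proof}
Let $W$ be a window of pass $t$. It meets exactly $q$ blocks of layer $t-1$. Write
\[
\key(u)\bmod q^t=b(u)\cdot q^{t-1}+\big(\key(u)\bmod q^{t-1}\big),\qquad b(u)\in\{0,\dots,q-1\}.
\]
Thus layer $t$ lists the slots by increasing $b(u)$, and slots with equal $b(u)$ keep their order from layer $t-1$. So the slots of $W$ with a given value of $b$ form an interval of layer $t$. There are at most $q$ such intervals, and their total length is $qs$. An interval of length $\ell$ meets at most $\ell/s+2$ blocks. Hence $W$ meets at most $q+2q$ blocks of layer $t$.
\end{proof}

In the instance below, a slot with value $a\in\{0,1\}$ is written as the digit $4+a$ before a pass and as the digit $7-a$ after it. The two digits add up to $11$ exactly when the value is unchanged.

\begin{definition}\label{def:instance}
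Let $Q=28q+1$ and $M=Q^N$. The instance $\cI(\phi)=(I,p,c,B)$ and the integer $P$ are as follows.
\begin{itemize}
\item An item is a pair $(X,a)$ of a block $X$ and a function $a:X\to\{0,1\}$, subject to two conditions. If $X$ is in layer $0$, then $a$ gives equal values to slots with the same owner. If $X$ is in layer $L$, then $a$ satisfies every clause whose slots lie in $X$, where $a(u)$ is read as the value of the variable occurring in slot $u$.

\item For a window $W$ of pass $t$, let $I_W=\{(X,a)\in I\mid X\in\Adj(W)\}$ and $T_W=\sum_{u\in W}11\cdot Q^u$. For $i=(X,a)\in I_W$ let
\[
w_W(i)=\begin{cases}
\sum_{u\in X\cap W}\,(4+a(u))\cdot Q^u&\text{if $X$ is in layer $t-1$,}\\[3pt]
\sum_{u\in X\cap W}\,(7-a(u))\cdot Q^u&\text{if $X$ is in layer $t$.}
\end{cases}
\]

\item Each window $W$ has two dimensions. Items outside $I_W$ cost $0$ in both. The costs of $i\in I_W$ and the budgets are
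\begin{align*}
c_{W,1}(i)&=w_W(i), & B_{W,1}&=T_W,\\
c_{W,2}(i)&=M-w_W(i), & B_{W,2}&=M\cdot|\Adj(W)|-T_W.
\end{align*}

\item The profit $p(i)$ is the number of windows $W$ with $i\in I_W$, and $P=\sum_W|\Adj(W)|$.
\end{itemize}
\end{definition}

All costs and budgets are nonnegative, because $w_W(i)$ and $T_W$ are less than $M$. By the definition of the profits, every $S\subseteq I$ satisfies
\begin{equation}\label{eq:loss}
P-p(S)=\sum_W\big(|\Adj(W)|-|S\cap I_W|\big).
\end{equation}

We say that an item $(X,a)$ \emph{covers} the slots of $X$ and belongs to the layer of $X$. The next lemma describes what the two dimensions of a window enforce.

\begin{lemma}\label{lem:tight}
Let $S$ be a solution for $\cI(\phi)$ and let $W$ be a window of pass $t$. Then $|S\cap I_W|\le|\Adj(W)|$. If equality holds, then every slot $u\in W$ is covered by exactly one item of $S$ in layer $t-1$ and exactly one item of $S$ in layer $t$, and these two items give $u$ the same value.
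\end{lemma}

\begin{proof}
The two budget constraints of $W$ add up to $M\cdot|S\cap I_W|\le M\cdot|\Adj(W)|$, which is the first assertion. If equality holds, then both constraints are equalities, and in particular $w_W(S\cap I_W)=T_W$. By Lemma~\ref{lem:window}, the left side is a sum of at most $4q$ numbers whose base-$Q$ digits are at most $7$. Since $28q<Q$, there are no carries.

Hence, for each $u\in W$, the digits in position $u$ add up to $11$. The nonzero ones come exactly from the items of $S$ in layers $t-1$ and $t$ that cover $u$. They lie in $\{4,5\}$ for layer $t-1$ and in $\{6,7\}$ for layer $t$. The only ways to write $11$ as a sum of numbers from $\{4,5,6,7\}$ are $4+7$ and $5+6$. In either case there is one item from each layer, and the two agree on $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
There are $gL$ windows, and so $2gL$ dimensions. There are at most $(L+1)k\cdot2^s$ items, where $s\le3D\nu/k+3D$, and every number has $O(\nu)$ bits. The layers, and the costs and profit of any one item, can be computed in time $\nu^{O(1)}$. This gives the first two properties.

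\medskip\noindent{\bf (Completeness)}
Fix a satisfying assignment. Give each slot the value of its owner, or $0$ if it has none. For every block $X$, the restriction of these values to $X$ defines an item; let $S$ be the set of these items. For a window $W$ of pass $t$ we have $|S\cap I_W|=|\Adj(W)|$. Each slot of $W$ lies in one block of layer $t-1$ and one block of layer $t$, with the same value in both, so $w_W(S\cap I_W)=T_W$. Thus $S$ meets every budget exactly, and $p(S)=P$ by~\eqref{eq:loss}.

\medskip\noindent{\bf (Soundness)}
Let $S$ be a solution with $p(S)\ge(1-\eps)P$. Call a window $W$ \emph{loose} if $|S\cap I_W|<|\Adj(W)|$, and call a slot \emph{bad} if it lies in a loose window. The terms on the right of~\eqref{eq:loss} are nonnegative integers by Lemma~\ref{lem:tight}, so at most $\eps P$ windows are loose. Lemma~\ref{lem:window} gives $P\le4q\cdot gL=4kL$. By~\eqref{eq:N}, the number of bad slots is therefore at most
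\[
\eps P\cdot qs\le4qL\eps\cdot N\le72DqL\eps\cdot m.
\]
Clauses have disjoint slots, so this also bounds the number of clauses with a bad slot. It remains to satisfy all the other clauses.

Define an assignment $\sigma$ as follows. The slots of a variable $x$ lie in one block of layer $0$. If $S$ has exactly one item on that block, let $\sigma(x)$ be the common value that this item gives to the slots of $x$. Otherwise let $\sigma(x)=0$.

Let $u$ be a slot that is owned by $x$ and is not bad. Apply Lemma~\ref{lem:tight} to the window containing $u$ in each of the passes $1,\dots,L$. It shows that $S$ has exactly one item covering $u$ in each layer, and that all these items give $u$ the same value. In layer $0$, this value is $\sigma(x)$.

Now consider a clause with no bad slot. Its three slots lie in one block of layer $L$. The unique item of $S$ on that block agrees with $\sigma$ on these slots, and it satisfies the clause by Definition~\ref{def:instance}. Hence $\sigma$ satisfies the clause.
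\end{proof}

\section{Proofs of the Lower Bounds}\label{sec:proofs}

Assume Gap-ETH, with constants $D,\delta,\gamma$ as in Conjecture~\ref{con:gap}. By decreasing $\gamma$ we may take it to be rational. Set
\[
\eta=\frac{\gamma}{72D},\qquad q_0=\ceil{\frac{6D}{\delta}},\qquad\zeta=\frac{\delta\eta}{48D},\qquad\chi=\frac{\eta}{q_0}.
\]
Both theorems follow from the next lemma by choosing the number of passes.

\begin{lemma}\label{lem:param}
Let $d,L$ be positive integers with $2L\le d$, and let $\eps\in(0,1)$. Put $g=\floor{\frac{d}{2L}}$ and $q=\floor{\frac{\eta}{\eps L}}$. If $q\ge q_0$ and $g\le q^{L-1}$, then $d$-dimensional knapsack has no $(1-\eps)$-approximation algorithm with running time $O\big(n^{\zeta d/(\eps L^2)}\big)$.
\end{lemma}

\begin{proof}
Suppose that $\cA$ is such an algorithm, and let $k=gq$. Formulas with fewer than $k$ variables can be decided in constant time. Given any other 3-SAT$(D)$ formula $\phi$, compute $\cI(\phi)$ and $P$ by Lemma~\ref{lem:red}. The instance has $2gL\le d$ dimensions. Run $\cA$ on it, and accept if and only if the resulting profit is at least $\big(1-\frac{\eta}{qL}\big)P$.

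If $\SAT(\phi)=m$, we accept by completeness, since $\eps\le\frac{\eta}{qL}$. If we accept, then soundness, applied with $\frac{\eta}{qL}$ in place of $\eps$, gives $\SAT(\phi)\ge(1-72D\eta)m=(1-\gamma)m$.

For the running time, let $\tau=\frac{\delta k}{6D}$. Then $\tau\ge1$, since $k\ge q_0$. Using $\floor{y}\ge y/2$ for $y\ge1$, we also have
\[
\tau\ge\frac{\delta}{6D}\cdot\frac{d}{4L}\cdot\frac{\eta}{2\eps L}=\frac{\zeta d}{\eps L^2}.
\]
As $d$, $L$ and $\eps$ are fixed, the reduction and $\cA$ together take time at most
\[
\left(2^{3D\nu/k}\cdot\nu^{O(1)}\right)^{\tau}=2^{\delta\nu/2}\cdot\nu^{O(1)}=O\big(2^{\delta\nu}\big),
\]
contrary to Gap-ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:param} with $L=\floor{\log d}$. We have $2L\le2^L\le d$. Since $\eps L<\chi=\eta/q_0$, we have $q\ge q_0\ge2$. If $L=1$, then $d\le3$ and $g=1=q^{L-1}$. If $L\ge2$, then $g\le d/4<2^{L-1}\le q^{L-1}$. So the lemma applies, and the exponent it excludes is $\frac{\zeta d}{\eps L^2}\ge\frac{\zeta d}{\eps(\log d)^2}$.
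\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Apply Lemma~\ref{lem:param} with $L=1+\ceil{2/\alpha}$. If $d$ is large enough in terms of $\alpha$, then $2L\le d$ and
\[
q\ge\floor{\eta d^{\alpha}/L}\ge\max\big\{q_0,\,d^{\alpha/2}\big\}.
\]
Hence $q^{L-1}\ge d\ge g$, and the theorem follows with $\zeta_\alpha=\zeta/L^2$.
\end{proof}

\section{Discussion and Open Questions}\label{sec:discussion}

The proof shows where each logarithmic factor in Theorem~\ref{thm:main} comes from. One factor of $L$ is lost because the $d$ dimensions are divided among $L$ passes. The other is lost because a solution can cheat in a single pass, which carries only about a $1/L$ fraction of the profit. This second effect is also the reason for the restriction $\eps=O(1/\log d)$. When $1/\eps$ is polynomial in $d$, a constant number of passes suffices and both losses disappear.

It would be interesting to find an equally elementary way of moving the values that tolerates a constant fraction of loose windows. This would extend the argument to constant $\eps$. Also, our reduction transports a gap that the formula already has, and does not create one. It therefore does not recover the ETH-based theorem of~\cite{DKM26}. Is there a short reduction to multidimensional knapsack, with a comparable trade-off between $d$ and $\eps$, from a problem without a gap?

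\end{document}
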